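\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\def\bA{{\mathbf{A}}}\def\bB{{\mathbf{B}}}\def\bC{{\mathbf{C}}}
\def\bE{{\mathbf{E}}}\def\bG{{\mathbf{G}}}\def\bH{{\mathbf{H}}}
\def\bI{{\mathbf{I}}}\def\bO{{\mathbf{O}}}\def\bQ{{\mathbf{Q}}}
\def\bS{{\mathbf{S}}}\def\bV{{\mathbf{V}}}\def\bW{{\mathbf{W}}}
\def\bX{{\mathbf{X}}}\def\bY{{\mathbf{Y}}}\def\bZ{{\mathbf{Z}}}
\def\bd{{\mathbf{d}}}\def\be{{\mathbf{e}}}\def\bg{{\mathbf{g}}}
\def\bh{{\mathbf{h}}}\def\bu{{\mathbf{u}}}\def\bx{{\mathbf{x}}}
\def\by{{\mathbf{y}}}\def\bz{{\mathbf{z}}}\def\bzero{{\mathbf{0}}}
\def\bpi{{\boldsymbol{\pi}}}\def\bGam{{\mathbf{\Gamma}}}
\def\bLam{{\mathbf{\Lambda}}}\def\bOm{{\mathbf{\Omega}}}
\def\bXi{{\mathbf{\Xi}}}\def\Tr{{\mathrm{Tr}}}
\def\tW{{\widetilde{\mathbf{W}}}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
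\newtheorem{rem}{Remark}

\begin{document}

\title{Capacity Regions of Non-Degraded Gaussian Vector Broadcast Channels with Degraded Message Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a multiple-antenna Gaussian transmitter that sends a common message to $K+1$ receivers and a private message to $K$ of them. Each private receiver has one antenna, and the remaining receiver has any number. We first derive an outer bound from a virtual wiretap channel, whose form is governed by the number of positive eigenvalues of a difference of Gram matrices. We then construct a code in which the common message selects a rotation of the private codeword. The two bounds give the entire capacity region for an open set of non-degraded channels, for parallel channels in which each private receiver has its own subchannel, and for isotropic channels. As a consequence, Gaussian superposition coding is strictly suboptimal with only three receivers and two parallel subchannels, even with time sharing and arbitrary block lengths. Numerical examples show the size of the loss.
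\end{abstract}

\section{Introduction}

A wireless transmitter often has a base layer of data that every receiver should decode and an enhancement layer that only some of them need. The standard model for this situation is the broadcast channel with degraded message sets. K\"orner and Marton \cite{KM} showed that superposition coding achieves its capacity region when there are two receivers. For two-receiver Gaussian vector channels, jointly Gaussian codebooks are sufficient \cite{WSS06c,GN}.

Much less is known beyond two receivers. When a single receiver wants the private message, the capacity region has been found for parallel Gaussian channels \cite{DT} and for three-receiver multilevel channels \cite{NE,CL}. When several receivers want it, Weingarten et al.\ \cite{WLSSV} solved the Gaussian case under a degradedness order between the two groups of receivers. All of these Gaussian regions are achieved with jointly Gaussian auxiliary variables. The case of two private receivers with no such order is Open Problem 8.2 in \cite{EK}. Nair and Yazdanpanah \cite{NY} showed, for a product of erasure channels, that coding across channel uses can beat single-letter superposition in this case. To our knowledge, two questions have remained open for the Gaussian channel: whether Gaussian superposition coding is optimal, and what the capacity region is when the private receivers are not ordered.

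Our starting point is an observation of Fakoorian and Swindlehurst \cite{FS} about the multiple-input multiple-output (MIMO) wiretap channel. They diagonalize the matrix pencil of the two receivers and subtract the two diagonal forms. This shows that the rank of the optimal input covariance is at most the number of positive eigenvalues of the difference of the two Gram matrices. We apply this count to a virtual wiretap channel, in which a weighted combination of the private receivers is the legitimate user and the common receiver is the eavesdropper. When the count is zero or one, the virtual channel has at most one active dimension, and the resulting bound can be matched by an explicit code.

In this paper, we answer the first question in the negative. We answer the second for three families of real-valued channels with any number of single-antenna private receivers. We also find the part of the region with small private rate for every channel whose common receiver and multicast covariance have full rank. The capacity region of a general channel remains open.

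Section II gives the model and the known results that we use. Section III establishes the rank property and the outer bound, and Section IV gives the code and the capacity regions. Section V treats Gaussian superposition coding, Section VI contains numerical examples, and Section VII concludes.

\textbf{Notation:} All signals are real and all logarithms are natural. We write $c(x)=\frac12\log(1+x)$, and $\be_k$ is the $k$th unit vector. For symmetric matrices, $\bA\succeq\bB$ says that $\bA-\bB$ is positive semi-definite, and $n_+(\bA)$ counts the positive eigenvalues of $\bA$. The determinant, operator norm and Frobenius norm are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. A noise matrix $\bZ$ always has independent $\mathcal N(0,1)$ entries and is independent of the input.

\section{System Model and Prior Works}

The transmitter has $n_t$ antennas, and the outputs are
\begin{align}\label{model}
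\by_0=\bG\bx+\bz_0,\qquad y_k=\bh_k^T\bx+z_k,\quad k=1,\dots,K,
\end{align}
with standard Gaussian noise and $\bh_k\neq\bzero$. Receiver $0$, the \emph{common receiver}, decodes a message $M_0$ of rate $R_0$. Receivers $1,\dots,K$, the \emph{private receivers}, decode $M_0$ and an independent message $M_1$ of rate $R_1$. A code of length $n$ maps the uniform pair $(M_0,M_1)$ to an $n_t\times n$ matrix $\bX$ with $E\|\bX\|_F^2\le nP_t$, and $\bY_k$ is the block received by receiver $k$. The capacity region is denoted by $\mathcal C$. We set
\begin{align*}
\bW_0=\bG^T\bG,\qquad C_0(\bS)=\tfrac12\log|\bI+\bW_0\bS|,\qquad
\mathcal S=\{\bS\succeq\bzero:\Tr(\bS)\le P_t\},
\end{align*}
and throughout the paper $s=e^{2R_1}-1$. The degradedness condition of \cite{WLSSV} would require $\bW_0\preceq\bh_k\bh_k^T$ for every $k$. We do not assume it.

We use three known results. The first is superposition coding with rate splitting, applied to blocks of $N$ channel uses.

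\begin{lem}[\cite{KM}, {\cite[Ch.~8]{EK}}]\label{lem:sup}
Let $\bX$ be an $n_t\times N$ input with $E\|\bX\|_F^2\le NP_t$, and let $U$ be an auxiliary variable, with $(U,\bX)$ independent of the noise. Then $\mathcal C$ contains every nonnegative pair that satisfies, for $k=1,\dots,K$,
\begin{align}\label{sup}
\begin{split}
NR_0&\le I(U;\bY_0),\\
N(R_0+R_1)&\le I(U;\bY_0)+I(\bX;\bY_k|U),\\
N(R_0+R_1)&\le I(\bX;\bY_k).
\end{split}
\end{align}
\end{lem}

The \emph{Gaussian superposition region} $\mathcal R_G$ is the closure of the pairs obtained from (\ref{sup}) as follows. The length $N$ is arbitrary, every term is conditioned on a finite-valued time-sharing variable $T$, and $(U,\bX)$ is jointly Gaussian given $T$.

\begin{lem}[\cite{Lamarca}; see also \cite{PP,RPD}]\label{lem:conc}
For a random vector $\bx$ with finite support and independent standard Gaussian noise $\bz$, the function $\bW\mapsto I(\bx;\bW^{1/2}\bx+\bz)$ is concave on the positive semi-definite cone.
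\end{lem}

\begin{lem}[Conditional entropy power inequality \cite{Bergmans,EK}]\label{lem:epi}
If the $n$-vectors $\mathbf a$ and $\mathbf b$ have densities and are independent given $M$, then
$e^{\frac2nh(\mathbf a+\mathbf b|M)}\ge e^{\frac2nh(\mathbf a|M)}+e^{\frac2nh(\mathbf b|M)}$.
\end{lem}

\section{Rank Property of a Virtual Wiretap Channel and an Outer Bound}

Let $\mathcal D=\{\bd\in\mathbb R^K:d_k\ge0,\ \sum_kd_k\le1\}$. For $\bd\in\mathcal D$ define
\begin{align}\label{Wd}
\bW_\bd=\sum_{k=1}^Kd_k\bh_k\bh_k^T,\qquad \tau(\bd)=\sum_{k=1}^Kd_k .
\end{align}
We regard $\bW_\bd$ as the Gram matrix of a virtual receiver. For $\bS\succeq\bzero$, let $\lambda_1\ge\dots\ge\lambda_{n_t}$ be the generalized eigenvalues of the pencil
\begin{align}\label{pencil}
\left(\bI+\bS^{\frac12}\bW_\bd\bS^{\frac12}\;,\;\bI+\bS^{\frac12}\bW_0\bS^{\frac12}\right),
\end{align}
and put
\begin{align}\label{csec}
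C_{sec}(\bS,\bd)=\frac12\sum_i\log\max(1,\lambda_i).
\end{align}
This quantity is continuous in $\bS$. By \cite{Bustin}, it is the secrecy capacity of the virtual receiver against receiver $0$ under the matrix power constraint $\bS$, although we need only the formula.

Part (a) of the next lemma is the counting step of \cite[Theorem 1]{FS}. Part (b) is a channel enhancement in the sense of \cite{WSS06}.

\begin{lem}\label{lem:rank}
\hfill
\begin{enumerate}
\item[(a)] At most $n_+(\bW_\bd-\bW_0)$ of the $\lambda_i$ exceed one.
\item[(b)] If $\bS\succ\bzero$, there is a matrix $\tW$ with $\tW\succeq\bW_0$, $\tW\succeq\bW_\bd$ and
$\frac12\log|\bI+\tW\bS|=C_0(\bS)+C_{sec}(\bS,\bd)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\bLam=\mathrm{diag}(\lambda_i)$, and choose an invertible $\bC$ with
\begin{align}\label{diag}
\bC^T(\bI+\bS^{\frac12}\bW_\bd\bS^{\frac12})\bC=\bLam,\qquad
\bC^T(\bI+\bS^{\frac12}\bW_0\bS^{\frac12})\bC=\bI .
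\end{align}
The difference of these equations is $(\bS^{\frac12}\bC)^T(\bW_\bd-\bW_0)(\bS^{\frac12}\bC)=\bLam-\bI$. Multiplying by a matrix and its transpose cannot increase $n_+$, which proves (a). For (b), define $\tW$ by
$$\bC^T(\bI+\bS^{\frac12}\tW\bS^{\frac12})\bC=\mathrm{diag}\big(\max(1,\lambda_i)\big).$$
Comparison with (\ref{diag}) gives the two matrix inequalities, and taking determinants gives the identity.
\end{proof}

Next we show that a private message which every private receiver can decode must be partly visible to the virtual receiver. For a code of length $n$ and $\bW\succeq\bzero$, let
\begin{align}\label{fdef}
f(\bW)=\frac1nI\big(\bX;\bW^{\frac12}\bX+\bZ\,\big|\,M_0\big).
\end{align}
For any matrix $\bH$ we have $I(\bX;\bH\bX+\bZ|M_0)=nf(\bH^T\bH)$. If $\bW\succeq\bW'$, then the output for $\bW'$ is a degraded version of the output for $\bW$, so $f$ is nondecreasing. It is also concave, by Lemma \ref{lem:conc} applied for each value of $M_0$ to the vectorized codeword and the matrix $\bI_n\otimes\bW$.

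\begin{lem}\label{lem:leak}
If $f(\bh_k\bh_k^T)\ge r\ge0$ for all $k$, then $f(\bW_\bd)\ge c\big(\tau(\bd)(e^{2r}-1)\big)$ for all $\bd\in\mathcal D$.
\end{lem}
\begin{proof}
Write $\tau=\tau(\bd)$. The case $\tau=0$ is trivial, so let $\tau>0$. Given $M_0$, the vector $\sqrt\tau\,\bX^T\bh_k+\bz$ has the same law as $\sqrt\tau(\bX^T\bh_k+\bz')+\sqrt{1-\tau}\,\bz''$, where $\bz'$ and $\bz''$ are independent standard Gaussian vectors. Lemma \ref{lem:epi} therefore gives
$$e^{2f(\tau\bh_k\bh_k^T)}\ge\tau e^{2f(\bh_k\bh_k^T)}+1-\tau\ge1+\tau(e^{2r}-1).$$
The matrix $\bW_\bd$ is the convex combination of the matrices $\tau\bh_k\bh_k^T$ with weights $d_k/\tau$, so the claim follows from the concavity of $f$.
\end{proof}

\begin{thm}\label{thm:outer}
For every $(R_0,R_1)\in\mathcal C$ there is an $\bS\in\mathcal S$ such that
\begin{align}
R_0+R_1&\le c(\bh_k^T\bS\bh_k), &&k=1,\dots,K,\label{o1}\\
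R_0+c\big(\tau(\bd)s\big)&\le C_0(\bS)+C_{sec}(\bS,\bd), &&\bd\in\mathcal D.\label{o2}
\end{align}
\end{thm}
\begin{proof}
Take a sequence of codes whose rates tend to $(R_0,R_1)$ and whose error probabilities tend to zero. Let $\bS_n=\frac1nE\{\bX\bX^T\}\in\mathcal S$, and pass to a subsequence on which $\bS_n\to\bS$. By Fano's inequality, for some $\epsilon_n\to0$ and all $k\ge1$,
$$R_0-\epsilon_n\le\tfrac1nI(M_0;\bY_0),\qquad R_1-\epsilon_n\le f(\bh_k\bh_k^T),\qquad R_0+R_1-\epsilon_n\le\tfrac1nI(\bX;\bY_k).$$
The last quantity is at most $c(\bh_k^T\bS_n\bh_k)$, which gives (\ref{o1}).

Fix $\bd$ and any $\tW$ with $\tW\succeq\bW_0$ and $\tW\succeq\bW_\bd$, and let $\widetilde\bY=\tW^{\frac12}\bX+\bZ$. Since $\bY_0$ is stochastically degraded with respect to $\widetilde\bY$,
\begin{align*}
R_0-\epsilon_n\le\tfrac1nI(M_0;\widetilde\bY)=\tfrac1nI(\bX;\widetilde\bY)-f(\tW)\le\tfrac12\log|\bI+\tW\bS_n|-f(\bW_\bd).
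\end{align*}
Apply Lemma \ref{lem:leak} with $r=\max(R_1-\epsilon_n,0)$ and let $n\to\infty$. For every $\eta>0$ we obtain
$$R_0+c\big(\tau(\bd)s\big)\le\tfrac12\log|\bI+\tW\bS|\le\tfrac12\log|\bI+\tW(\bS+\eta\bI)|.$$
Now take $\tW$ from Lemma \ref{lem:rank}(b), applied to $\bS+\eta\bI$, and let $\eta\downarrow0$. This gives (\ref{o2}).
\end{proof}

\section{Characterization of the Capacity Region}

The left side of (\ref{o2}) charges the common receiver for a single dimension of private signal, however many antennas carry it. The right side credits that receiver with a full Gaussian input. A code that meets the bound must do both at once. We obtain the first property from a real orthogonal design \cite{TJC}. Such designs have been used in multicasting to realize transmit covariances of rank greater than one \cite{WMS}. We obtain the second by letting the common message rotate the design.

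Fix $\bzero\preceq\bQ\preceq\bS$ with $\bS\in\mathcal S$, and let $N$ be a multiple of $2^{n_t}$. For $j=1,\dots,n_t$ define
$$\bGam_j=\begin{bmatrix}1&0\\0&-1\end{bmatrix}^{\otimes(j-1)}\otimes\begin{bmatrix}0&1\\1&0\end{bmatrix}\otimes\bI_{N/2^j}.$$
These matrices are symmetric, square to the identity, and anticommute. For $\bg\in\mathbb R^N$, let $\bE(\bg)$ be the $n_t\times N$ matrix whose $j$th row is $(\bGam_j\bg)^T$. Then $\bE(\bg)$ is linear in $\bg$ and
\begin{align}\label{design}
\bE(\bg)\bE(\bg)^T=\|\bg\|^2\,\bI .
\end{align}
Let $\bg$, $\bO$ and $\bV$ be independent, where $\bg\sim\mathcal N(\bzero,\bI_N)$, $\bO$ is uniform on the $N\times N$ orthogonal matrices, and $\bV$ has $N$ independent $\mathcal N(\bzero,\bS-\bQ)$ columns. We choose
\begin{align}\label{code}
\bX=\bV+\bQ^{\frac12}\bE(\bg)\bO,\qquad U=(\bV,\bO).
\end{align}
By (\ref{design}), $E\{\bX\bX^T\}=N\bS$, so the power constraint holds.

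\begin{lem}\label{lem:code}
For any matrix $\bH$ with $n_t$ columns, the output $\bY=\bH\bX+\bZ$ satisfies
\begin{align}
I(\bX;\bY|U)&=N\,c\big(\Tr(\bH\bQ\bH^T)\big),\label{cond}\\
I(\bX;\bY)&\ge\tfrac N2\log|\bI+\bH\bS\bH^T|-n_t(n_t+3)\|\bH\|^2\|\bQ\|.\label{uncond}
\end{align}
\end{lem}
\begin{proof}
Given $U$, the receiver can subtract $\bH\bV$ and multiply by $\bO^T$. This leaves $\bH\bQ^{\frac12}\bE(\bg)$ in white noise. By (\ref{design}),
$$\|\bH\bQ^{\frac12}\bE(\bg)\|_F^2=\Tr(\bH\bQ\bH^T)\,\|\bg\|^2,$$
so the linear map from $\bg$ to the noiseless output is a scaled isometry. This proves (\ref{cond}). Inequality (\ref{uncond}) is proved in the Appendix.
\end{proof}

Let $\mathcal R$ be the set of nonnegative pairs for which there are $\bzero\preceq\bQ\preceq\bS$, with $\bS\in\mathcal S$, such that for all $k$
\begin{align}
R_0&\le C_0(\bS)-c\big(\Tr(\bW_0\bQ)\big),\label{i1}\\
R_0+R_1&\le C_0(\bS)-c\big(\Tr(\bW_0\bQ)\big)+c(\bh_k^T\bQ\bh_k),\label{i2}\\
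R_0+R_1&\le c(\bh_k^T\bS\bh_k).\label{i3}
\end{align}

\begin{thm}\label{thm:inner}
For every channel (\ref{model}), $\mathcal R\subseteq\mathcal C$.
\end{thm}
\begin{proof}
Use (\ref{code}) in Lemma \ref{lem:sup}, and note that $I(U;\bY_0)=I(\bX;\bY_0)-I(\bX;\bY_0|U)$. Evaluate each term by Lemma \ref{lem:code}, divide by $N$, and let $N\to\infty$.
\end{proof}

We now match Theorems \ref{thm:outer} and \ref{thm:inner}, treating in turn the cases in which the count of Lemma \ref{lem:rank}(a) is at most one and is zero.

\begin{thm}\label{thm:one}
Suppose that $n_+(\bW_\bpi-\bW_0)\le1$ for every probability vector $\bpi$. Then $\mathcal C=\mathcal R$.
\end{thm}
\begin{proof}
Let $(R_0,R_1)\in\mathcal C$, and take $\bS$ from Theorem \ref{thm:outer}. Then (\ref{i3}) holds. Let $\mathcal B=\{\bB\succeq\bzero:\Tr(\bB)\le1\}$, and for $\bB\in\mathcal B$ write $\bQ_\bB=\bS^{\frac12}\bB\bS^{\frac12}\preceq\bS$.

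Every $\bd\in\mathcal D$ satisfies $\bW_\bd\preceq\bW_\bpi$ for some probability vector $\bpi$, so $n_+(\bW_\bd-\bW_0)\le1$. By Lemma \ref{lem:rank}(a), $e^{2C_{sec}(\bS,\bd)}=\max(1,\lambda_1)$. Hence
\begin{align}\label{ray}
e^{2C_{sec}(\bS,\bd)}=\frac{1+\Tr(\bW_\bd\bQ_\bB)}{1+\Tr(\bW_0\bQ_\bB)}
\end{align}
for some $\bB\in\mathcal B$. Indeed, we may take $\bB=\bzero$ if $\lambda_1\le1$, and otherwise $\bB=\bu\bu^T$, where $\bu$ is a unit-norm principal eigenvector of (\ref{pencil}). Define
$$\Phi(\bd,\bB)=e^{2C_0(\bS)}\big(1+\Tr(\bW_\bd\bQ_\bB)\big)-e^{2R_0}\big(1+\tau(\bd)s\big)\big(1+\Tr(\bW_0\bQ_\bB)\big).$$
By (\ref{o2}) and (\ref{ray}), $\max_{\bB\in\mathcal B}\Phi(\bd,\bB)\ge0$ for every $\bd\in\mathcal D$. The function $\Phi$ is affine in each argument, and $\mathcal D$ and $\mathcal B$ are compact and convex. The minimax theorem therefore provides a single $\bB$ with $\Phi(\bd,\bB)\ge0$ for all $\bd$. With $\bQ=\bQ_\bB$, the choice $\bd=\bzero$ is (\ref{i1}) and the choice $\bd=\be_k$ is (\ref{i2}). Thus $\mathcal C\subseteq\mathcal R$, and Theorem \ref{thm:inner} gives the reverse inclusion.
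\end{proof}

\begin{rem}
The hypothesis holds if there is a subspace of dimension $n_t-1$ on which $|\bh_k^T\bx|\le\|\bG\bx\|$ for all $k$. With strict inequality for $\bx\ne\bzero$, this defines an open set of channels. For example, let $n_t=2$ and $\bG=\bI$, and let the second entry of each $\bh_k$ have magnitude less than one, with the first entries arbitrary. No private receiver then dominates the common receiver, and the private receivers need not be ordered among themselves.
\end{rem}

For the second case, we take the strongest virtual receiver that has no secrecy against receiver $0$. Let
\begin{align}\label{taustar}
\tau^*=\max\{\tau(\bd):\bd\in\mathcal D,\ \bW_\bd\preceq\bW_0\},
\end{align}
and let $\mathcal O$ be the set of nonnegative pairs for which some $\bS\in\mathcal S$ satisfies (\ref{o1}) and
\begin{align}\label{o3}
R_0+c(\tau^*s)\le C_0(\bS).
\end{align}
Call $\bQ^*\succeq\bzero$ a \emph{minimum-leakage matrix} if $\bh_k^T\bQ^*\bh_k\ge1$ for all $k$ and $\Tr(\bW_0\bQ^*)=\tau^*$.

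\begin{thm}\label{thm:zero}
For every channel, $\mathcal C\subseteq\mathcal O$. If $\tau^*=1$, then $\mathcal C=\mathcal O$. If $\tau^*<1$, a pair that satisfies (\ref{o1}) and (\ref{o3}) with $\bS\in\mathcal S$ is achievable whenever $s\bQ^*\preceq\bS$ for some minimum-leakage matrix $\bQ^*$.
\end{thm}
\begin{proof}
For a maximizer $\bd$ in (\ref{taustar}), Lemma \ref{lem:rank}(a) gives $C_{sec}(\bS,\bd)=0$, so (\ref{o2}) becomes (\ref{o3}). If $\tau^*=1$, then (\ref{o3}) reads $R_0+R_1\le C_0(\bS)$, and $\bQ=\bzero$ satisfies (\ref{i1})--(\ref{i3}). Otherwise take $\bQ=s\bQ^*$. Then (\ref{i1}) is (\ref{o3}), and (\ref{i2}) follows from it because $c(\bh_k^T\bQ\bh_k)\ge c(s)=R_1$.
\end{proof}

The first consequence concerns parallel channels. Each private receiver hears its own subchannel, and the common receiver hears all of them.

\begin{cor}\label{cor:par}
Let $K\le n_t$, $\bh_k=\sqrt{a_k}\,\be_k$ and $\bW_0=\mathrm{diag}(w_1,\dots,w_{n_t})$. Then $\mathcal C$ is the set of nonnegative pairs for which there are powers $p_i\ge0$, with $\sum_ip_i\le P_t$, such that
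\begin{align}\label{par}
R_0+R_1\le\min_kc(a_kp_k),\qquad
R_0+c\big(\tau^*(e^{2R_1}-1)\big)\le\sum_{i=1}^{n_t}c(w_ip_i),
\end{align}
where $\tau^*=\min\big(1,\sum_{k=1}^Kw_k/a_k\big)$.
\end{cor}
\begin{proof}
Here $\bW_\bd\preceq\bW_0$ means $d_k\le w_k/a_k$ for all $k$, which gives $\tau^*$. Replacing $\bS$ by its diagonal part leaves (\ref{o1}) unchanged and, by Hadamard's inequality, does not decrease $C_0(\bS)$. So $\mathcal O$ is the set (\ref{par}). If $\tau^*<1$, then $\bQ^*=\sum_k\be_k\be_k^T/a_k$ is a minimum-leakage matrix. The first inequality in (\ref{par}) gives $s\le a_kp_k$ for every $k$, so $s\bQ^*\preceq\mathrm{diag}(p_i)$.
\end{proof}

Call the channel \emph{isotropic} if $\bW_0=w\bI$, $\|\bh_k\|^2=a$ for all $k$, and $\bW_\bpi=\frac a{n_t}\bI$ for some probability vector $\bpi$. Examples are $\bh_k=\sqrt a\,\be_k$ with $K=n_t$, and any $K\ge2$ equally spaced lines in the plane.

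\begin{cor}\label{cor:iso}
For an isotropic channel, let $p=P_t/n_t$ and $\tau^*=\min(1,n_tw/a)$. Then $\mathcal C$ is the set of nonnegative pairs with
\begin{align}\label{iso}
R_0+R_1\le c(ap),\qquad R_0+c\big(\tau^*(e^{2R_1}-1)\big)\le n_t\,c(wp).
\end{align}
\end{cor}
\begin{proof}
Taking traces in (\ref{taustar}) gives $a\tau(\bd)\le n_tw$, and a multiple of $\bpi$ attains the stated value of $\tau^*$. For $\bS\in\mathcal S$ we have $\min_k\bh_k^T\bS\bh_k\le\Tr(\bW_\bpi\bS)\le ap$ and $C_0(\bS)\le n_tc(wp)$, with equality in both at $\bS=p\bI$. So $\mathcal O$ is the set (\ref{iso}). If $\tau^*<1$, then $\bQ^*=\bI/a$ is a minimum-leakage matrix, and $s\le ap$ gives $s\bQ^*\preceq p\bI$.
\end{proof}

The last consequence requires no symmetry.

\begin{cor}\label{cor:low}
Suppose that $\bW_0\succ\bzero$ and that every maximizer over $\mathcal S$ of the multicast rate $\min\{C_0(\bS),\min_kc(\bh_k^T\bS\bh_k)\}$ has full rank. Then there is a $\rho>0$ such that $\mathcal C$ and $\mathcal O$ coincide on $\{R_1\le\rho\}$.
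\end{cor}
\begin{proof}
We may assume $\tau^*<1$. The constraint $\tau(\bd)\le1$ in (\ref{taustar}) can then be dropped, since a feasible $\bd$ with $\tau(\bd)>1$ could be scaled to give $\tau^*=1$. The resulting semidefinite program is dual to
$$\min\{\Tr(\bW_0\bQ):\bQ\succeq\bzero,\ \bh_k^T\bQ\bh_k\ge1\text{ for all }k\}.$$
Both programs are strictly feasible, so a minimum-leakage matrix $\bQ^*$ exists. For each $R_1$, let $\bS(R_1)\in\mathcal S$ maximize
$$\min\big\{C_0(\bS)-c(\tau^*s),\ \min_kc(\bh_k^T\bS\bh_k)-R_1\big\}.$$
Every pair in $\mathcal O$ with this $R_1$ satisfies (\ref{o1}) and (\ref{o3}) with $\bS(R_1)$. As $R_1\to0$, the objective converges uniformly to the multicast rate, so all limit points of $\bS(R_1)$ have full rank. Since $s\to0$, we have $s\bQ^*\preceq\bS(R_1)$ for all small $R_1$, and Theorem \ref{thm:zero} applies.
\end{proof}

\section{Remarks Regarding Gaussian Superposition Coding}

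The pair $(U,\bX)$ in (\ref{code}) is not jointly Gaussian, because $U$ changes the conditional covariance of $\bX$. We now show that no jointly Gaussian choice can replace it. For an isotropic channel with $w>0$, define
\begin{align}\label{mu}
C=c(ap),\qquad \mu=\frac{a}{n_tw(1+ap)} .
\end{align}

\begin{thm}\label{thm:gap}
Consider an isotropic channel with $n_t\ge2$, $p>0$ and $\mu>1$.
\begin{enumerate}
\item[(a)] Every pair in $\mathcal R_G$ satisfies
\begin{align}\label{gb}
R_1\le C+\tfrac12\log(1-2\mu R_0)\le C-\mu R_0 .
\end{align}
\item[(b)] The pair $(R_0,C-R_0)$ belongs to $\mathcal C$ if and only if $0\le R_0\le R^*$, where
\begin{align}\label{Rstar}
R^*=\min\left\{C,\ c\left(\frac{(1+wp)^{n_t}-1-n_twp}{1-n_tw/a}\right)\right\}>0 .
\end{align}
\end{enumerate}
In particular, $\mathcal R_G\ne\mathcal C$ already for two parallel subchannels and three receivers.
\end{thm}
\begin{proof}
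(a) Let $\bS_T\succeq\bQ_T$ be the covariance matrices of the vectorized input given $T$ and given $(T,U)$, respectively. Put $q=E\{\Tr(\bQ_T)\}/(n_tN)$. The power constraint gives $E\{\Tr(\bS_T)\}\le n_tNp$, so $0\le q\le p$. By the concavity of $\log|\cdot|$,
\begin{align}\label{J}
\frac1NI(U;\bY_0|T)=\frac1{2N}E\log\frac{|\bI+w\bS_T|}{|\bI+w\bQ_T|}
\le\frac{w}{2N}E\{\Tr(\bS_T-\bQ_T)\}\le\frac{n_tw}2(p-q).
\end{align}
By the arithmetic-geometric mean inequality and Jensen's inequality,
\begin{align}\label{priv}
\sum_k\frac{\pi_k}NI(\bX;\bY_k|U,T)\le c\Big(\tfrac1NE\big\{\Tr\big[(\bI_N\otimes\bW_\bpi)\bQ_T\big]\big\}\Big)=c(aq).
\end{align}
The first inequality of (\ref{sup}) and (\ref{J}) give $q\le q_0$, where $q_0=p-2R_0/(n_tw)$. The second inequality of (\ref{sup}), averaged with $\bpi$, gives
$$R_0+R_1\le\psi(q),\qquad \psi(q)=\tfrac{n_tw}2(p-q)+c(aq).$$
Since $\mu>1$, the function $\psi$ is increasing on $[0,p]$. Hence $R_0+R_1\le\psi(q_0)=R_0+c(aq_0)$. Finally, $1+aq_0=(1+ap)(1-2\mu R_0)$, which proves (\ref{gb}).

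(b) The condition $\mu>1$ implies $\tau^*=n_tw/a<1$. On the line $R_0+R_1=C$, the second inequality of (\ref{iso}) becomes
$$(1-\tau^*)e^{2R_0}+\tau^*(1+ap)\le(1+wp)^{n_t}.$$
Substituting $\tau^*ap=n_twp$ and requiring $R_1\ge0$ gives (\ref{Rstar}). The numerator in (\ref{Rstar}) is positive because $n_t\ge2$.
\end{proof}

\begin{rem}
The proof of (a) needs only $\bW_0\preceq w\bI$ and $\bW_\bpi\preceq\frac a{n_t}\bI$, and the right sides of (\ref{i1})--(\ref{i3}) are continuous in the channel. The strict inclusion $\mathcal R_G\subsetneq\mathcal C$ therefore persists on a neighborhood of each channel in Theorem \ref{thm:gap}.
\end{rem}

\begin{rem}
With two subchannels and $\bQ=\bS=p\bI$, the code (\ref{code}) sends a Gaussian word on the first subchannel and an orthogonal image of it on the second. The common message chooses the orthogonal map. Each private receiver hears one subchannel and so sees an ordinary Gaussian codebook. The common receiver hears both and learns about the map by comparing them. The erasure example of \cite{NY} also gains from dependence across channel uses, and Abbe and Zheng \cite{AZ} found that non-Gaussian perturbations can help on fading broadcast channels. Here the channel is fixed, and the non-Gaussian code achieves capacity.
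\end{rem}

\section{Numerical Results}

We take $K=n_t$ parallel subchannels with $p=1$, $a=99$ and $w=0.9/n_t$. Then $C=3.322$ bits and $\mu=1.1$. By Theorem \ref{thm:gap}(a), Gaussian superposition coding reaches the sum rate $C$ only when $R_0=0$. Table \ref{tab} lists the largest common rate $R^*$ that is compatible with this sum rate, computed from (\ref{Rstar}). It also compares the private rate at that point with the upper bound (\ref{gb}), rounded up. The loss of Gaussian superposition coding is at least $0.03$ bit with two subchannels and at least $0.11$ bit with eight.

\begin{table}[h]
\centering
\caption{Rates in bits per channel use at $R_0=R^*$.}\label{tab}
\begin{tabular}{c|c|c|c}
$n_t$ & $R^*$ & Largest $R_1$ in $\mathcal C$ & Upper bound on $R_1$ in $\mathcal R_G$\\\hline
2 & 0.134 & 3.188 & 3.157\\
4 & 0.219 & 3.103 & 3.029\\
8 & 0.268 & 3.054 & 2.943
\end{tabular}
\end{table}

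\section{Conclusion}

We bounded the Gaussian broadcast channel with degraded message sets by means of a virtual wiretap channel, and used the eigenvalue count of \cite{FS} to identify cases in which the bound is tight. A rotated orthogonal design meets the bound for three families of non-degraded channels with any number of private receivers. The resulting regions show that Gaussian superposition coding does not achieve capacity in general. We have not determined the region when the virtual channel can have two or more active dimensions and the condition of Theorem \ref{thm:zero} fails. Private receivers with several antennas and complex-valued channels are also not covered.

\appendices
\section{Proof of Inequality (\ref{uncond})}

By (\ref{design}), the rows of $\bE(\bg)/\|\bg\|$ are orthonormal. Since $\bO$ is uniform, the matrix $\bOm=\bE(\bg)\bO/\|\bg\|$ is uniform on the $n_t\times N$ matrices with orthonormal rows and is independent of $\bg$. Thus
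$$\bX=\bV+\|\bg\|\,\bQ^{\frac12}\bOm .$$
Let $\bXi$ be an $n_t\times N$ matrix of independent $\mathcal N(0,1)$ entries, independent of all other variables, and put $\bA=\bXi\bXi^T$. The polar factors of a standard Gaussian matrix are independent, and the factor with orthonormal rows is uniform. So $\bA^{\frac12}\bOm$ has the law of $\bXi$, and
$$\bX'=\bV+\bQ^{\frac12}\bA^{\frac12}\bOm$$
has independent $\mathcal N(\bzero,\bS)$ columns.

For $x\ge0$ we have $|\sqrt x-\sqrt N|\le|x-N|/\sqrt N$. Applying this to $\|\bg\|^2$ and to the eigenvalues of $\bA$ gives
\begin{align*}
E\big(\|\bg\|-\sqrt N\big)^2&\le\tfrac1NE\big(\|\bg\|^2-N\big)^2=2,\\
E\big\|\bA^{\frac12}-\sqrt N\,\bI\big\|_F^2&\le\tfrac1NE\|\bA-N\bI\|_F^2=n_t(n_t+1).
\end{align*}
Since $\bOm\bOm^T=\bI$, it follows that
\begin{align}\label{w2}
E\|\bX-\bX'\|_F^2\le\|\bQ\|\,E\big\|\,\|\bg\|\bI-\bA^{\frac12}\big\|_F^2\le2n_t(n_t+3)\|\bQ\|.
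\end{align}

Let $\bY'=\bH\bX'+\bZ$. Given $(\bX,\bX')$, the outputs $\bY$ and $\bY'$ are Gaussian with identity covariance. The joint convexity of relative entropy and (\ref{w2}) therefore give
$$D(P_\bY\|P_{\bY'})\le\tfrac12E\|\bH(\bX-\bX')\|_F^2\le n_t(n_t+3)\|\bH\|^2\|\bQ\| .$$
The logarithm of the density of $\bY'$, evaluated at $\bY$, is an affine function of $\bY\bY^T$. Moreover, $E\{\bY\bY^T\}=E\{\bY'\bY'^T\}=N(\bI+\bH\bS\bH^T)$. Hence $h(\bY)=h(\bY')-D(P_\bY\|P_{\bY'})$, and subtracting $h(\bZ)$ from both sides yields (\ref{uncond}).

\begin{thebibliography}{99}

\bibitem{KM} J.~K\"orner and K.~Marton, ``General broadcast channels with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~23, no.~1, 1977.

\bibitem{WSS06c} H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``On the capacity region of the multi-antenna broadcast channel with common messages,'' in \emph{Proc. IEEE ISIT}, 2006.

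\bibitem{GN} Y.~Geng and C.~Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.

\bibitem{DT} S.~N. Diggavi and D.~N.~C. Tse, ``On opportunistic codes and broadcast codes with degraded message sets,'' in \emph{Proc. IEEE ITW}, 2006.

\bibitem{NE} C.~Nair and A.~El~Gamal, ``The capacity region of a class of three-receiver broadcast channels with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~10, 2009.

\bibitem{CL} H.-F. Chong and Y.-C. Liang, ``The capacity region of the class of three-receiver Gaussian MIMO multilevel broadcast channels with two-degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.

\bibitem{WLSSV} H.~Weingarten, T.~Liu, S.~Shamai, Y.~Steinberg, and P.~Viswanath, ``The capacity region of the degraded multiple-input multiple-output compound broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.

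\bibitem{EK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{NY} C.~Nair and M.~Yazdanpanah, ``Sub-optimality of superposition coding region for three receiver broadcast channel with two degraded message sets,'' in \emph{Proc. IEEE ISIT}, 2017.

\bibitem{FS} S.~A.~A. Fakoorian and A.~L. Swindlehurst, ``Full rank solutions for the MIMO Gaussian wiretap channel with an average power constraint,'' arXiv:1210.4795, 2012.

\bibitem{Lamarca} M.~Lamarca, ``Linear precoding for mutual information maximization in MIMO systems,'' in \emph{Proc. ISWCS}, 2009.

\bibitem{PP} M.~Payar\'o and D.~P. Palomar, ``Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, 2009.

\bibitem{RPD} G.~Reeves, H.~D. Pfister, and A.~Dytso, ``Mutual information as a function of matrix SNR for linear Gaussian channels,'' in \emph{Proc. IEEE ISIT}, 2018.

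\bibitem{Bergmans} P.~P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, 1974.

\bibitem{Bustin} R.~Bustin, R.~Liu, H.~V. Poor, and S.~Shamai, ``An MMSE approach to the secrecy capacity of the MIMO Gaussian wiretap channel,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2009.

\bibitem{WSS06} H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9, 2006.

\bibitem{TJC} V.~Tarokh, H.~Jafarkhani, and A.~R. Calderbank, ``Space-time block codes from orthogonal designs,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~5, 1999.

\bibitem{WMS} S.~X. Wu, W.-K. Ma, and A.~M.-C. So, ``Physical-layer multicasting by stochastic transmit beamforming and Alamouti space-time coding,'' \emph{IEEE Trans. Signal Process.}, vol.~61, no.~17, 2013.

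\bibitem{AZ} E.~Abbe and L.~Zheng, ``A coordinate system for Gaussian networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, 2012.

\end{thebibliography}

\end{document}
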